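\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\sym{\mathfrak S}
\newcommand\K{\mathscr K}
\newcommand\B{\mathscr B}
\newcommand\PP{\mathscr P}
\newcommand\cF{\mathscr F}
\newcommand\bn{\mathbf n}
\newcommand\eu{\mathfrak e}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Iterated convex equipartitions beyond prime powers}
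\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c \& Sadovek parametrised iterated convex equipartitions of type $(n_1,\dots,n_k)$ by a wreath product of configuration spaces. They proved that the resulting configuration space -- test map scheme equalises $d-1$ functions in $\R^d$ exactly when $n_1\cdots n_k$ is a prime power.

Their test maps have a property which the scheme does not use: the value of a piece depends only on the cuts along its own branch. We retain this property and determine when the refined scheme succeeds, for every dimension, every type and every number $m\ge2$ of functions. Exactly one family appears besides the prime powers. As a consequence, every convex body of dimension at least five can be cut into $2p^r$ convex pieces, for any prime power $p^r$, which have the same measure and the same values of two arbitrary continuous functions.
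\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Nandakumar \& Ramana Rao \cite{NR} posed the problem of dividing a convex polygon into $n$ convex pieces which agree in both area and perimeter. It has the following extension. Let $\K^d$ be the space of $d$-dimensional convex bodies in $\R^d$ with the Hausdorff metric. Given $K\in\K^d$, an absolutely continuous probability measure $\mu$ on $\R^d$, and continuous functions $\varphi_1,\dots,\varphi_m\colon\K^d\to\R$, one looks for a partition of $K$ into $n$ convex bodies which have the same measure and the same value of each $\varphi_i$. The generalised Nandakumar \& Ramana Rao conjecture concerns the case $m=d-1$.

When $n$ is a prime power and $m\le d-1$, such partitions exist by the work of Karasev, Hubard \& Aronov \cite{KHA} and Blagojevi\'c \& Ziegler \cite{BZ}. Akopyan, Avvakumov \& Karasev \cite{AAK} obtained them for every $n$ when $m=1$. They also explained the difficulties which their method meets with more than one non-additive function.

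Blagojevi\'c \& Sadovek \cite{BS} studied \emph{iterated partitions of type} $\bn=(n_1,\dots,n_k)$, where $n=n_1\cdots n_k$. The body is cut into $n_k$ parts of equal measure by a generalised Voronoi diagram, each part is cut in the same way into $n_{k-1}$ parts, and so on. The pieces correspond to the $n$ leaves of a rooted tree, and the partition is specified by a configuration of sites at every inner vertex. The parameter space and its group of symmetries are therefore
\begin{align*}
C_k(d;\bn)&=C_{k-1}(d;n_1,\dots,n_{k-1})^{\times n_k}\times F(\R^d,n_k),\\
\mathscr S_k(\bn)&=\mathscr S_{k-1}(n_1,\dots,n_{k-1})^{\times n_k}\rtimes\sym_{n_k}.
\end{align*}
Here $F(\R^d,a)$ is the ordered configuration space, $C_0$ is a point and $\mathscr S_0$ is trivial. Evaluating the functions on the pieces gives an equivariant test map $C_k(d;\bn)\to(\R^m)^n$, and one wants it to meet the diagonal $\Delta=\{(y,\dots,y):y\in\R^m\}$. The complement of $\Delta$ retracts equivariantly to the representation sphere used in \cite{BS}, so the main result of that paper reads as follows.

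\begin{theorem}[{\cite[Thm.\,1.3]{BS}}]\label{thm:BS}
Let $d\ge2$. There is no $\mathscr S_k(\bn)$-equivariant map $C_k(d;\bn)\to(\R^{d-1})^n\setminus\Delta$ if and only if $n$ is a prime power.
\end{theorem}

Asking for fewer functions does not help this scheme, as long as $m\ge 2$. Indeed, Avvakumov, Karasev \& Skopenkov \cite[Thm.\,2.2]{AKS} proved that, if $n$ is not a prime power, every finite free $\sym_n$-complex maps equivariantly to $(\R^2)^n\setminus\Delta$.

The test maps are, however, more than just equivariant. We call an equivariant map $f=(f_\ell)\colon C_k(d;\bn)\to(\R^m)^n$ \emph{branchwise} if, for every leaf $\ell$, the coordinate $f_\ell$ depends only on the $k$ configurations at the ancestors of $\ell$. Every test map is branchwise. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $d,m,n_1,\dots,n_k\ge2$ be integers. There is no branchwise map
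\[
C_k(d;\bn)\longrightarrow(\R^m)^n\setminus\Delta
\]
if and only if one of the following holds:
\begin{enumerate}
\item[\rm(A)] $m\le d-1$, and $n_1,\dots,n_k$ are powers of one prime;
\item[\rm(B)] $m=2$, $d\ge5$, $k\ge2$, $n_k=2$, and $n_1,\dots,n_{k-1}$ are powers of one odd prime.
\end{enumerate}
\end{theorem}

Non-existence in case (A) is taken from Theorem \ref{thm:BS}. The rest goes beyond that theorem in both directions.
\begin{itemize}
\item[--] In case (B) the diagonal cannot be avoided by a branchwise map, although it can be avoided by an equivariant one.
\item[--] Outside (A) and (B) the diagonal can be avoided even by a branchwise map, however large $d$ is compared with $m$. For $m=d-1\ge2$ this strengthens the existence part of Theorem \ref{thm:BS}.
\end{itemize}

Case (B) gives new equipartitions. To our knowledge, they are the first to equalise two arbitrary non-additive functions for a number of convex pieces which is not a prime power.

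\begin{corollary}\label{cor:main}
Let $d\ge5$ and $n=2p^r$, where $p$ is an odd prime and $r\ge1$. Let $K\in\K^d$, let $\mu$ be an absolutely continuous probability measure on $\R^d$, and let $\varphi_1,\varphi_2\colon\K^d\to\R$ be continuous. Then $K$ has a partition into convex bodies $K_1,\dots,K_n$ with
\[
\mu(K_1)=\dots=\mu(K_n)\qquad\text{and}\qquad\varphi_i(K_1)=\dots=\varphi_i(K_n)\quad(i=1,2).
\]
If $\mu$ has positive density, the partition can be chosen iterated of any prescribed type $(n_1,\dots,n_{k-1},2)$ with $n_1\cdots n_{k-1}=p^r$.
\end{corollary}

For example, every convex body in $\R^5$ can be cut into $6$, $10$, $14$ or $18$ convex pieces of equal volume, equal surface area and equal mean width.

In Section \ref{sec:scheme} we show that Theorem \ref{thm:main} gives the exact answer to the partition problem in which the value of a piece may depend on all the cuts that produced it. The existence part makes no claim about functions of the piece alone. In particular, we do not prove that the hypotheses of Corollary \ref{cor:main} are necessary for such functions.

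The proof has three steps. In Section \ref{sec:non} we show that, for $d\ge5$, the set of values in the plane which can be shared by $p^r$ pieces has a distinguished connected component. A Borsuk--Ulam theorem for connected planar sets then handles the cut into two parts. In Section \ref{sec:ex} we construct branchwise maps in all dimensions by localisation and general position of planar graphs. The remaining case, dimension four, is treated in Section \ref{sec:four}.

The idea of passing from one level to the next through multivalued functions, and of changing the prime by a point-set argument, comes from \cite{AAK}, where the values lie on a line. The use of equivariant self-maps of spheres to kill obstructions follows \cite{AKS,AKu}. Twice the prime powers also occur as an exceptional case in the work of Avvakumov \& Kudrya \cite{AKu} on $\sym_n$-equivariant maps with $m=1$.

\section{The branchwise Configuration Space -- Test Map scheme}\label{sec:scheme}

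\subsection{Branchwise maps}

Write $[a]=\{1,\dots,a\}$. For a free $\sym_a$-space $E$ put $E_\bullet=(E\times[a])/\sym_a$. Thus $F_i:=F(\R^d,n_i)_\bullet$ is the space of unordered configurations of $n_i$ points, one of which is marked.

A point $c\in C_k(d;\bn)$ and a leaf $\ell$ determine a point $\beta_\ell(c)\in F_1\times\dots\times F_k$: take the configurations at the ancestors of $\ell$, and mark in each the site leading to $\ell$. The group $\mathscr S_k(\bn)$ is transitive on the leaves, and the stabiliser of $\ell$ acts on these $k$ configurations through $\prod_i\sym_{n_i-1}$. Hence the branchwise maps are exactly the maps $f_\ell=\phi\circ\beta_\ell$ for a continuous function
\[
\phi\colon F_1\times\dots\times F_k\longrightarrow\R^m .
\]

Let $\Gamma^0$ be the graph of $\phi$. Define $\Gamma^j\subseteq F_{j+1}\times\dots\times F_k\times\R^m$ inductively by
\begin{equation}\label{eq:rec}
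(x,y)\in\Gamma^j\iff\text{there is }c\in F(\R^d,n_j)\text{ with }([c,t],x,y)\in\Gamma^{j-1}\text{ for all }t\in[n_j].
\end{equation}
We write $\Gamma^j_x=\{y:(x,y)\in\Gamma^j\}$. Configurations in different subtrees can be chosen independently, so $\Gamma^k$ is the set of all $y$ for which $(y,\dots,y)$ is a value of $f$. We call the triple $(d,m,\bn)$ \emph{avoidable} if $\Gamma^k=\emptyset$ for some $\phi$.

By \cite[Thm.\,3.13]{BZ}, the space $F(\R^d,a)$ has an equivariant deformation retract $\cF(d,a)$. It is a finite regular free $\sym_a$-CW complex of dimension $(d-1)(a-1)$. By restricting $\phi$, or composing it with the retractions, we may replace $F(\R^d,a)$ with $\cF(d,a)$ when deciding avoidability. For $a=2$ we use the antipodal sphere $S^{d-1}$, for which $S^{d-1}_\bullet=S^{d-1}$.

\begin{lemma}\label{lem:mono}
An avoidable triple remains avoidable if $d$ is decreased, $m$ is increased, or a new entry is inserted anywhere in $\bn$.
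\end{lemma}

\begin{proof}
In the first two cases restrict $\phi$, or compose it with a linear embedding. In the third let $\phi$ ignore the new factor. The new step of \eqref{eq:rec} then only removes a variable on which nothing depends.
\end{proof}

\subsection{The scheme}

The \emph{history} of a piece of an iterated partition records, for each $i$, the $n_i$ bodies created by the cut at the corresponding ancestor, with the one containing the piece marked. It is a point of $\mathscr H=\mathscr H_1\times\dots\times\mathscr H_k$. Here $\mathscr H_i$ is the space of unordered $n_i$-tuples in $\K^d$ with pairwise disjoint interiors and one marked member.

\begin{theorem}\label{thm:scheme}
Let $K\in\K^d$ and let $\mu$ have positive density. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The triple $(d,m,\bn)$ is not avoidable.
\item[\rm(ii)] For every continuous $\varphi\colon\mathscr H\to\R^m$ there is an iterated partition of $K$ of type $\bn$ such that $\varphi$ takes the same value on the histories of all pieces.
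\end{enumerate}
\end{theorem}

\begin{proof}
The Voronoi equipartition depends continuously and equivariantly on the body and the sites \cite[Sec.\,6]{BS}. So the history of the $\ell$th piece is a continuous function of $\beta_\ell(c)$, the same function for all $\ell$. Composing it with $\varphi$ gives a function $\phi$, and (i) implies (ii).

Conversely, suppose that $\Gamma^k=\emptyset$ for some $\phi$. Replacing bodies by their centroids defines a continuous map $\mathscr H\to F_1\times\dots\times F_k$. Let $\varphi$ be its composition with $\phi$. Given an iterated partition, the centroids of the children of the inner vertices form a point $c\in C_k(d;\bn)$. The values of $\varphi$ on the histories are the vectors $\phi(\beta_\ell(c))$, and these are not all equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}]
If $\mu$ has positive density, apply Theorem \ref{thm:scheme} to $(\varphi_1,\varphi_2)$ evaluated on the piece. If $\mu(K)=0$, replace $\mu$ by a Gaussian measure $\gamma$. Otherwise take solutions for $(1-t)\mu+t\gamma$ and let $t\to0$. Along a subsequence all pieces converge to compact convex sets, both in the Hausdorff metric and in the volume of the symmetric difference. The limits have $\mu$-measure $\mu(K)/n>0$, so they belong to $\K^d$. They form a partition of $K$, and the equalities for $\varphi_1$ and $\varphi_2$ pass to the limit.
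\end{proof}

\section{Non-existence in Theorem \ref{thm:main}: multivalued functions}\label{sec:non}

From now on $\R^2=\C$ and $V_a=\{z\in\C^a:z_1+\dots+z_a=0\}$. In this section $p$ is an odd prime and (co)homology has coefficients in $\F_p$. For $a=p^r$ we put
\[
E=\cF(5,a),\qquad B=E/\sym_a,\qquad v=2(a-1),
\]
so that $\dim B=2v$. Let $\eu\in H^v(B)$ be the Euler class of the complex bundle $E\times_{\sym_a}V_a$.

\subsection{A pairing of rank one}

By \cite[Sec.\,4]{BZ}, see also \cite[Sec.\,3.3]{BS}, the group $H^{2v}(B;\Z)\cong\Z/p$ is generated by the obstruction to an equivariant map $E\to S(V_a\oplus V_a)$. This obstruction is the Euler class. Consequently $\eu^2$ is a basis of $H^{2v}(B)$. Define $\int\colon H^{2v}(B)\to\F_p$ by $\int\eu^2=1$, and extend it by zero to the other degrees.

\begin{lemma}\label{lem:rank}
If $u,u'\in H^*(B)$ have odd degrees, then $\int uu'=0$. If $u,u'\in H^v(B)$, then
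\[
\textstyle\int uu'=\big(\int\eu u\big)\big(\int\eu u'\big).
\]
\end{lemma}

\begin{proof}
Consider the Dyer--Lashof operations on $\bigoplus_jH_*(\sym_j)$, and let $\iota\in H_0(\sym_1)$ be the class of a point. For $x$ of even degree and $t$ even, write $Q_tx=Q^{(t+|x|)/2}x$. This class has degree $p|x|+t(p-1)$ and vanishes for $t<0$. We use three facts from \cite[I, Thms.\,1.1 and 4.1; III, Thm.\,3.1]{CLM}.
\begin{itemize}
\item[--] If $x$ has coproduct $\sum x'\otimes x''$, then $Q^sx$ has coproduct $\sum_{i+j=s}\sum Q^ix'\otimes Q^jx''$.
\item[--] The class $Q_4\cdots Q_4\iota\in H_{2v}(\sym_a)$, with $r$ operations, is non-zero.
\item[--] The map $H_*(B)\to H_*(\sym_a)$ is injective, and its image contains this class. This is Cohen's computation for $\R^5$, where the Browder bracket of $\iota$ with itself vanishes because $5$ is odd.
\end{itemize}
Thus every class in $H^*(B)$ comes from $H^*(\sym_a)$, and $\int$ is a non-zero multiple of evaluation on $Q_4\cdots Q_4\iota$. The coproduct of the latter class is
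\[
\sum_{t_0,\dots,t_{r-1}\in\{0,2,4\}}Q_{t_0}\cdots Q_{t_{r-1}}\iota\ \otimes\ Q_{4-t_0}\cdots Q_{4-t_{r-1}}\iota .
\]
The first factor has degree $(p-1)\sum_it_ip^i$. This is even, which proves the first claim.

The numbers $t_i/2$ are digits in base $p$, so this degree equals $v=2(p-1)\sum_ip^i$ only when all $t_i=2$. Hence the symmetric form $\int uu'$ on $H^v(B)$ has rank at most one. Together with $\int\eu^2=1$ this gives the second claim.
\end{proof}

\subsection{Graphs modulo $p$}

For a closed set $Z\subseteq Y$ write $H^*(Y|Z)=H^*(Y,Y\setminus Z)$. Enlarging $Z$ induces a homomorphism, which we suppress from the notation. For a map $h\colon Y\to\C$, let $\delta(h)\in H^2(Y|h^{-1}(0))$ be the pull-back of the orientation class in $H^2(\C|0)$. Pull-backs along projections are indicated by writing out the variables.

\begin{definition}
Let $X$ be a compact polyhedron. A compact set $\Gamma\subseteq X\times\C$ is a \emph{$p$-graph over $X$} if there is a class $\tau\in H^2(X\times\C|\Gamma)$ such that
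\begin{enumerate}
\item[(G1)] $\tau(x,y)=\delta(y)$ in $H^2(X\times\C|X\times D)$ for all large discs $D$ centred at $0$;
\item[(G2)] $\tau(x,y)\,\tau(x,y')=\tau(x,y)\,\delta(y'-y)$ in $H^4(X\times\C^2|\Gamma^{(2)})$, where $\Gamma^{(2)}=\{(x,y,y'):y,y'\in\Gamma_x\}$.
\end{enumerate}
\end{definition}

The graph of a continuous function $\phi\colon X\to\C$ is a $p$-graph, with $\tau=\delta(y-\phi(x))$. Indeed, (G1) follows from the homotopy $y-t\phi(x)$. The two sides of (G2) are pull-backs of the orientation class in $H^4(\C^2|0)$ along maps which differ by an element of $GL_2(\C)$.

\begin{proposition}\label{prop:step}
If $\Gamma$ is a $p$-graph over $E_\bullet\times X$, then
\[
\bar\Gamma=\{(x,y):\text{there is }c\in E\text{ with }([c,t],x,y)\in\Gamma\text{ for all }t\in[a]\}
\]
is a $p$-graph over $X$.
\end{proposition}

\begin{proof}
The set $\bar\Gamma$ is compact. For a space $Y$ and a closed set $Z\subseteq E_\bullet\times Y$, let $Z^\forall\subseteq B\times Y$ consist of the points all of whose $a$ preimages lie in $Z$. Take Steenrod's external $a$th power \cite[Ch.\,VII]{SE} and pull it back along the equivariant map
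\[
E\times Y\longrightarrow(E_\bullet\times Y)^a,\qquad(c,w)\longmapsto([c,t],w)_{t\in[a]}.
\]
This defines the multiplicative transfer
\[
N\colon H^{2j}(E_\bullet\times Y|Z)\longrightarrow H^{2ja}(B\times Y|Z^\forall).
\]
It is natural in $Y$ and $Z$ and preserves cup products. The external power of the orientation class of $\C$ is the Thom class of the bundle with fibre $\C^a=V_a\oplus\C$. Therefore
\begin{equation}\label{eq:N}
N\delta(h)=\eu\,\delta(h)\qquad\text{for every }h\colon Y\to\C.
\end{equation}

Let $\tau$ be the class of $\Gamma$. Since $\Gamma^\forall\subseteq B\times\bar\Gamma$, we may regard $\alpha=N\tau$ as a class of degree $2a=v+2$ in $H^*(B)\otimes H^*(X\times\C|\bar\Gamma)$. Let $\int$ act on the first factor, and put
\[
\textstyle\bar\tau=\int\eu\,\alpha\in H^2(X\times\C|\bar\Gamma).
\]
After enlarging the support to $B\times X\times D$, (G1) and \eqref{eq:N} give $\alpha=\eu\,\delta(y)$. As $\int\eu^2=1$, the class $\bar\tau$ satisfies (G1).

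Applying $N$ to (G2) and using \eqref{eq:N}, we get
\[
\alpha(x,y)\,\alpha(x,y')=\eu\,\alpha(x,y)\,\delta(y'-y)\qquad\text{in }H^*(B)\otimes H^*(X\times\C^2|\bar\Gamma^{(2)}).
\]
The integral of the right-hand side is $\bar\tau(x,y)\,\delta(y'-y)$.

To integrate the left-hand side, write $\alpha=\sum_iu_i\otimes\alpha_i$ with homogeneous factors. No component of $X\times\C$ lies in $\bar\Gamma$, so $H^0(X\times\C|\bar\Gamma)=0$. Hence $|u_i|\le v+1$ for all $i$. A pair with $|u_i|+|u_j|=2v$ therefore has degrees $(v,v)$ or $(v\pm1,v\mp1)$, and the latter are odd. By Lemma \ref{lem:rank} the integral equals
\[
\sum_{|u_i|=|u_j|=v}\big({\textstyle\int}\eu u_i\big)\big({\textstyle\int}\eu u_j\big)\,\alpha_i(x,y)\,\alpha_j(x,y')=\bar\tau(x,y)\,\bar\tau(x,y').
\]
This is (G2) for $\bar\tau$.
\end{proof}

\subsection{Connected sets in the plane}

The next lemma does not involve $p$. It is where we pass to the prime $2$.

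\begin{lemma}\label{lem:plane}
Suppose that a non-empty connected compact polyhedron $D_\sigma\subseteq\C$ is assigned to every simplex $\sigma$ of a centrally symmetric triangulation of $S^3$, with $D_{\sigma'}\subseteq D_\sigma$ whenever $\sigma'\subseteq\sigma$. Then $D_\sigma\cap D_{-\sigma}\ne\emptyset$ for some $\sigma$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $\hat D_\sigma$ be the union of $D_\sigma$ and the bounded components of its complement. These polyhedra are contractible and increase with $\sigma$. By induction over the skeleta there is a map $g\colon S^3\to\C$ with $g(\sigma)\subseteq\hat D_\sigma$ for all $\sigma$.

Each of the disjoint connected sets $D_\sigma$ and $D_{-\sigma}$ lies in a single complementary component of the other. So exactly one of the following holds:
\[
D_{-\sigma}\subseteq\hat D_\sigma,\qquad D_\sigma\subseteq\hat D_{-\sigma},\qquad\hat D_\sigma\cap\hat D_{-\sigma}=\emptyset .
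\]
Put $s(\sigma)=1,-1,0$, respectively. Then $s(-\sigma)=-s(\sigma)$. If $\sigma'\subseteq\sigma$ and $s(\sigma')=1$, then $D_{-\sigma}$ meets $\hat D_\sigma$ and misses $D_\sigma$, so $s(\sigma)=1$. Hence $s(\sigma')\in\{0,s(\sigma)\}$ for all $\sigma'\subseteq\sigma$.

Extend $s$ linearly over the barycentric subdivision. If $x$ lies in the relative interior of $\sigma$ and $s(x)=0$, then $s(\sigma)=0$, and therefore $g(x)\ne g(-x)$. Thus $x\mapsto(g(x)-g(-x),s(x))$ is an odd map $S^3\to\R^3\setminus\{0\}$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proposition}\label{prop:BU}
If $\Gamma$ is a $p$-graph over $S^3$, then $\Gamma_x\cap\Gamma_{-x}\ne\emptyset$ for some $x$.
\end{proposition}

\begin{proof}
Assume the contrary. By compactness, for a sufficiently fine symmetric triangulation the compact sets $\Gamma_\sigma=\bigcup_{x\in\sigma}\Gamma_x$ satisfy $\Gamma_\sigma\cap\Gamma_{-\sigma}=\emptyset$. Let $A_\sigma$ be the union of the closed squares of a fixed grid which meet $\Gamma_\sigma$. If the grid is fine, then $A_\sigma\cap A_{-\sigma}=\emptyset$ for all $\sigma$.

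Restricting $\tau$ to a point $x\in\sigma$ gives a class in $H^2(\C|A_\sigma)\cong H_0(A_\sigma)$. It does not depend on $x$, since $\sigma$ is connected. Let $w_1,w_2,\ldots\in\F_p$ be its coefficients at the components of $A_\sigma$. By (G1) their sum is $1$.

Now restrict (G2) to $\{x\}\times U_i\times U_j$, where $i\ne j$ and $U_1,U_2,\dots$ are disjoint open neighbourhoods of the components. The right-hand side vanishes, because $y\ne y'$ there. By the K\"unneth theorem $w_iw_j=0$. So exactly one component $D_\sigma$ of $A_\sigma$ has a non-zero coefficient.

For $\sigma'\subseteq\sigma$ the map $H_0(A_{\sigma'})\to H_0(A_\sigma)$ carries one class to the other. Hence $D_{\sigma'}\subseteq D_\sigma$, and we have contradicted Lemma \ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of non-existence in Theorem \ref{thm:main}]
Case (A) follows from Theorem \ref{thm:BS} and the inclusion $\R^m\subseteq\R^{d-1}$. In case (B) restrict $\phi$ to
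\[
\cF(5,n_1)_\bullet\times\dots\times\cF(5,n_{k-1})_\bullet\times S^3,
\]
and run the recursion \eqref{eq:rec} with these subspaces. The set $\Gamma^0$ is a $p$-graph. Applying Proposition \ref{prop:step} $k-1$ times shows that $\Gamma^{k-1}$ is a $p$-graph over $S^3$. Proposition \ref{prop:BU} then says that $\Gamma^k\ne\emptyset$.
\end{proof}

\section{Existence in Theorem \ref{thm:main}: localisation and planar graphs}\label{sec:ex}

In this section $d$ is arbitrary, $a$ and $b$ are powers of distinct primes $p$ and $q$, and $E=\cF(d,a)$. Either prime may be $2$. We work with compactly generated spaces.

\subsection{Spaces of test maps}

Call a space \emph{local} if it is path-connected and nilpotent and its homotopy groups are uniquely $q$-divisible. We use the following facts. For the first two see \cite[Ch.\,V]{BK} or \cite[Ch.\,II]{HMR}. The third is due to M\o ller \cite{Mo}.
\begin{enumerate}
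\item[(L1)] A path-connected nilpotent space is local if and only if it is $\F_q$-acyclic.
\item[(L2)] If $(Y,Y_0)$ is a CW pair with $H_*(Y,Y_0;\Z[1/q])=0$, then every map from $Y_0$ to a local space extends to $Y$.
\item[(L3)] For a fibration with local fibre over a finite complex, each path component of the space of sections is local.
\end{enumerate}
We also need the construction in \cite[Sec.\,3]{AKS}. It gives $\sym_a$-equivariant self-maps of the sphere $S(V_a)$ of every degree $1+\sum_{0<j<a}c_j\binom aj$ with $c_j\in\Z$. These binomial coefficients have greatest common divisor $p$, so every degree congruent to $1$ modulo $p$ occurs. The same holds for $S(V_b)$ and $q$.

Choose such a self-map of $S(V_a)$ with degree divisible by $q$, and let $T$ be its infinite mapping telescope. Then $T$ is a connected $\F_q$-acyclic $\sym_a$-space. For a space $A$ with trivial action, let $T*A$ be the double mapping cylinder of $T\leftarrow T\times A\to A$, and put
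\[
M(A)=\mathrm{Map}_{\sym_a}(E,T*A),\qquad\val(f)=f(E)\cap A\quad\text{for }f\in M(A).
\]

If $A$ is a non-empty compact polyhedron, then $T*A$ is simply connected and $\F_q$-acyclic. By (L1) and (L3), every path component of $M(A)$ is local. If $A$ is also connected, let $L(A)$ be the component containing the constant maps to the points of $A$. This is functorial in $A$. If $A$ is convex, then $T*A$ is equivariantly contractible, so $L(A)=M(A)$ is contractible.

\begin{lemma}\label{lem:real}
Let $X$ be a compact polyhedron and $f\colon X\to M(\C)$ a map. There is a function $\phi\colon E_\bullet\times X\to\C$ for which the first step of \eqref{eq:rec} gives $\Gamma^1_x=\val f(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
By compactness, the adjoint map $E\times X\to T*\C$ uses only a finite part of the telescope. That part retracts equivariantly to its last sphere. Compose with this retraction and with
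\[
S(V_a)*\C\longrightarrow\C^a,\qquad[z,t,y]\longmapsto(1-t)z+t(y,\dots,y).
\]
The last map meets the diagonal exactly when $t=1$. The coordinates of the resulting equivariant map $E\times X\to\C^a$ define $\phi$.
\end{proof}

\subsection{A contractible poset}

For $\Lambda\subseteq\C$, let $\PP(\Lambda)$ be the set of $b$-tuples $\mathbf A=(A_1,\dots,A_b)$ of non-empty connected compact polyhedra in $\C$ such that $A_1\cap\dots\cap A_b$ is a finite subset of $\Lambda$. Order it by inclusion in each coordinate, and put
\[
\B(\Lambda)=\hocolim_{\mathbf A\in\PP(\Lambda)}\ L(A_1)\times\dots\times L(A_b).
\]
The group $\sym_b$ acts on $\B(\Lambda)$, and there is a natural equivariant map $\B(\Lambda)\to M(\C)^b$. We call $\Lambda$ \emph{admissible} if either $b\ge3$ and $\Lambda=\emptyset$, or $b=2$ and $\Lambda$ is dense.

\begin{lemma}\label{lem:poset}
If $\Lambda$ is admissible, then the nerve of $\PP(\Lambda)$ is contractible.
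\end{lemma}

\begin{proof}
It suffices to show that the inclusion of any finite subposet $\mathscr R$ is null-homotopic. Triangulate a large triangle $\Theta$ so that all polyhedra occurring in $\mathscr R$ are subcomplexes. Let $\Lambda_0\subseteq\Lambda$ be the union of the sets $\bigcap_iA_i$ over $\mathbf A\in\mathscr R$. It consists of vertices.

We thicken each simplex $\sigma$ of $\Theta$ to a set $U_\sigma$. For a vertex outside $\Lambda_0$ take a small square centred at it. For an edge take a thin rhombus with that edge as its long diagonal. For triangles and for vertices in $\Lambda_0$ put $U_\sigma=\sigma$. For a subcomplex $A$ let $A^+=\bigcup_{\sigma\subseteq A}U_\sigma$.

If the squares and rhombi are small enough, then $\bigcap_iA_i^+=\bigcap_iA_i$ for all $\mathbf A\in\mathscr R$. For $\Lambda=\emptyset$ this follows from compactness. For $b=2$, simplices $\sigma\subseteq A_1$ and $\sigma'\subseteq A_2$ are disjoint or meet in one vertex of $\Lambda_0$, so that $U_\sigma\cap U_{\sigma'}=\sigma\cap\sigma'$.

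Next choose piecewise linear maps $h_1,\dots,h_b$ from the $1$-skeleton $\Theta^1$ to $\C$ with $h_i(\sigma)\subseteq\sigma^+$ for every vertex and every closed edge $\sigma$. The interior of $e^+$ is connected for each edge $e$. We can therefore let the arc $h_i(e)$ run through this interior, apart from end points in $\Lambda_0$, and put all arcs in general position.

If $b\ge3$, the graphs $h_i(\Theta^1)$ then have no common point. If $b=2$, they meet in $\Lambda_0$ and in finitely many transversal crossings. A small change of the two arcs moves each crossing to a point of the dense set $\Lambda$. In both cases $(h_i(\Theta^1))_i\in\PP(\Lambda)$. Now
\[
(A_i)_i\ \le\ (A_i^+)_i\ \ge\ \big(h_i(A_i\cap\Theta^1)\big)_i\ \le\ \big(h_i(\Theta^1)\big)_i
\]
is a zigzag of order-preserving maps $\mathscr R\to\PP(\Lambda)$ from the inclusion to a constant map.
\end{proof}

\begin{lemma}\label{lem:local}
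If $\Lambda$ is admissible, then $\B(\Lambda)$ is simply connected and local.
\end{lemma}

\begin{proof}
All spaces in the diagram are path-connected and $\F_q$-acyclic. By Lemma \ref{lem:poset} and the homology spectral sequence of a homotopy colimit, $\B(\Lambda)$ is $\F_q$-acyclic. By Lemma \ref{lem:poset} and van Kampen's theorem, its fundamental group is normally generated by loops in the spaces $\prod_iL(A_i)$. In view of (L1) and symmetry, it remains to contract a loop which moves only in $L(A_1)$.

After enlarging $\mathbf A$ within $\PP(\Lambda)$, we can choose points $y_i\in A_i$, for $i\ge2$, with $\{y_2\}\cap\dots\cap\{y_b\}\subseteq\Lambda$. Indeed, if $b=2$ and $A_1$ meets $A_2$, take $y_2\in A_1\cap A_2$. Otherwise add a small square to $A_2$, and choose $y_2\in\Lambda$ if $b=2$, or $y_2\ne y_3$ if $b\ge3$.

We may assume that the other coordinates of the loop are the constants $y_i$. The loop then comes from the element $(A_1,\{y_2\},\dots,\{y_b\})\le\mathbf A$. In this element $A_1$ can be enlarged to a triangle $\Theta$ without leaving $\PP(\Lambda)$. Since $L(\Theta)$ is contractible, the loop is null-homotopic.
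\end{proof}

\subsection{Construction of the maps}

\begin{proposition}\label{prop:ex}
Let $X$ be a finite regular CW complex whose cells are freely permuted by $\sym_b$. Assign an admissible set $\Lambda_\sigma$ to each closed cell $\sigma$, so that the assignment is increasing and constant on orbits. Then there are a finite set $Y\subseteq\C$ and an equivariant map $(f_1,\dots,f_b)\colon X\to M(\C)^b$ such that
\[
\val f_1(x)\cap\dots\cap\val f_b(x)\subseteq\Lambda_\sigma\cap Y\qquad\text{whenever }x\in\sigma.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} We find a free $\sym_b$-CW pair $(Z,Z_0)$ with $H_*(Z,Z_0;\Z[1/q])=0$, and equivariant maps $Z_0\to S(V_b)$ and $X\to Z$.

Let $\Sigma$ be the realisation of the singular complex of $S(V_b)$, and let $\Sigma\to\Sigma'$ be its functorial $\Z[1/q]$-localisation \cite{BK}. By functoriality this map is equivariant. Let $Z$ be the product of $E\sym_b$ with its mapping cylinder, and let $Z_0=E\sym_b\times\Sigma$. Since $X$ maps equivariantly to $E\sym_b$, we only need an equivariant map $X\to\Sigma'$.

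Choose an equivariant self-map of $S(V_b)$ whose degree $\nu$ is divisible by every prime at most $b$ other than $q$. The telescope $T'$ of the induced self-map of $\Sigma'$ is a $(2b-3)$-sphere with $q\nu$ inverted. Thus $b!$ is invertible in its homotopy groups, and all obstruction groups $H^{j+1}(\sym_b;\pi_jT')$ vanish. We obtain equivariant maps $X\to E\sym_b\to T'$. The image of $X$ lies in a finite part of $T'$, which retracts equivariantly to $\Sigma'$.

\emph{Step 2.} We find an equivariant map $Z_0\to\B(\emptyset)$.

Identify $S(V_b)$ with the boundary of an invariant convex polytope around $0$ in $V_b\subseteq\C^b$. This boundary misses the diagonal. Hence it has an invariant triangulation so fine that $\pr_1\sigma\cap\dots\cap\pr_b\sigma=\emptyset$ for every simplex $\sigma$, where $\pr_i$ is the $i$th coordinate projection. The space $\hocolim_\sigma\prod_iL(\pr_i\sigma)$ then maps equivariantly to $\B(\emptyset)$.

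The sets $\pr_i\sigma$ are convex, so all spaces in this diagram are contractible. The projection of its homotopy colimit to the nerve $S(V_b)$ of the face poset is therefore a weak equivalence, and it is equivariant. As $Z_0$ is a free complex, its map to $S(V_b)$ lifts up to equivariant homotopy. This gives the required map.

\emph{Step 3.} We extend the composition $X\times Z_0\to Z_0\to\B(\emptyset)$ to an equivariant map $X\times Z\to\B(\C)$ which sends $\sigma\times Z$ into $\B(\Lambda_\sigma)$ for every cell $\sigma$.

Proceed by induction on $\dim\sigma$, treating one cell in each orbit. The map is already defined on $(\partial\sigma\times Z)\cup(\sigma\times Z_0)$, with values in $\B(\Lambda_\sigma)$. The homology of $\sigma\times Z$ relative to this subspace vanishes with coefficients in $\Z[1/q]$. So the extension exists by Lemma \ref{lem:local} and (L2).

Finally, restrict to the graph of the map $X\to Z$ and compose with $\B(\C)\to M(\C)^b$. The image of the compact space $X$ in the nerve of $\PP(\C)$ lies in a finite subcomplex. Let $Y$ be the union of the finite sets $\bigcap_iA_i$ over its vertices. The claim follows, because $\val(f)\subseteq A$ for every $f\in L(A)$.
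\end{proof}

\begin{corollary}\label{cor:ex}
For every $d$ the following triples are avoidable:
\begin{enumerate}
\item[\rm(i)] $(d,2,(a,b))$, where $a$ and $b$ are powers of distinct primes and $b\ge3$;
\item[\rm(ii)] $(d,3,(a,2))$, where $a$ is an odd prime power;
\item[\rm(iii)] $(d,2,(a,2,2))$, where $a$ is an odd prime power.
\end{enumerate}
\end{corollary}

\begin{proof}
An equivariant map $X\to M(\C)^b$ is the same as a map $X_\bullet\to M(\C)$. In each case we apply Proposition \ref{prop:ex}, and then Lemma \ref{lem:real} to obtain a function $\phi\colon E_\bullet\times X_\bullet\to\C$.

(i) Take $X=\cF(d,b)$ and $\Lambda_\sigma=\emptyset$. Then $\Gamma^2=\emptyset$.

For the other two cases regard $S^{d-1}$ as the boundary of the cross-polytope with vertices $\pm e_1,\dots,\pm e_d$.

(ii) Take $X=S^{d-1}$ and pairwise disjoint dense sets $\Lambda_1,\dots,\Lambda_d\subseteq\C$. Let $\Lambda_\sigma$ be the union of those $\Lambda_j$ for which $e_j$ or $-e_j$ is a vertex of $\sigma$. If $y\in\Gamma^1_x\cap\Gamma^1_{-x}$, then $y\in Y\cap\Lambda_j$ for some $j$ with $x_j\ne0$. Since $Y$ is finite, there is a continuous map $u\colon\C\to\R^d$ which equals $e_j$ on $Y\cap\Lambda_j$ for every $j$. Add to $\phi$ the third coordinate $\langle x,u\circ\phi\rangle$. A value shared by all leaves would give $y\in\Gamma^1_x\cap\Gamma^1_{-x}$ with $\langle x,u(y)\rangle=\langle-x,u(y)\rangle$. This means $x_j=0$, a contradiction.

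(iii) Take $X=S^{d-1}\times S^{d-1}$, with $\sym_2$ acting on the first factor. Choose pairwise disjoint dense sets $\Lambda_w$, one for each of the $2d$ vertices $w$, and put $\Lambda_{\sigma\times\sigma'}=\bigcup_{w\in\sigma'}\Lambda_w$. Then $\Gamma^2_{x'}\subseteq\bigcup_{w\in\sigma'}\Lambda_w$ for $x'\in\sigma'$. Opposite faces have no common vertex, so $\Gamma^3=\emptyset$.
\end{proof}

\section{Existence in Theorem \ref{thm:main}: dimension four}\label{sec:four}

We keep the notation of Section \ref{sec:ex}, now with $d=4$, $q=2$, and $a$ an odd prime power. Our aim is to show that $(4,2,(a,2))$ is avoidable. In contrast with Section \ref{sec:non}, a common value can now be split among four points with weight $1/4$ each.

Let $SP^2$ denote the symmetric square and let $P=\sym_2\wr\sym_2\subseteq\sym_4$. Put
\[
O=SP^2(SP^2\C)=\C^4/P .
\]
The \emph{support} of a point of $SP^2\C$ or of $O$ is the set of its coordinates.

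\subsection{A four-valued map without antipodal coincidences}

\begin{lemma}\label{lem:four}
There is a map $g\colon S^3\to O$ with $\supp g(x)\cap\supp g(-x)=\emptyset$ for all $x$.
\end{lemma}

\begin{proof}
Let $R\subseteq(SP^2\C)^2$ and $R'\subseteq O^2$ be the spaces of pairs with disjoint supports, each with the involution exchanging the two members. We need an equivariant map $S^3\to R'$.

The space $R$ of pairs of coprime monic quadratic polynomials is connected. Its fundamental group is infinite cyclic, generated by moving a root of one polynomial once around a root of the other \cite[Sec.\,6]{Se}. So a loop in $R$ is null-homotopic if and only if the resultant
\[
\Res(\{z_1,z_2\},\{w_1,w_2\})=\prod_{i,j}(z_i-w_j)
\]
has winding number zero along it. The resultant is invariant under the involution.

Join the point $o=(\{1,1\},\{-1,-1\})$ to its image under the involution by a path along which $\Res$ has winding number zero. This path and its image form a null-homotopic loop. Filling in one hemisphere, and the other by symmetry, gives an equivariant map $\alpha\colon S^2\to R$ with $\alpha(e_1)=o$.

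Choose $\rho>1$ larger than the modulus of every point in the supports occurring in $\alpha(S^2)$. For $(z,z'),(w,w')\in R$ put $(z,z')\star(w,w')=(\{z,w\},\{z',w'\})\in O^2$. For $s\in[0,1]$ write $\omega=e^{-2\pi is}$ and $c=\rho e^{\pi is}$, and define
\[
h_s\colon S^2\times S^2\longrightarrow R',\qquad h_s(x,x')=(\omega\,\alpha(x)+c)\star(\alpha(x')-c).
\]
Here affine maps of $\C$ act on all coordinates. The values lie in $R'$, since the two clusters lie in the disjoint open discs of radius $\rho$ around $\pm c$. The map $h_0$ is equivariant for the diagonal antipodal action, and $h_1(x,x')=h_0(x',x)$.

The track $s\mapsto h_s(e_1,e_1)$ is the image of the loop $(\{\omega+c,1-c\},\{-\omega+c,-1-c\})$ under the map $R\to R'$ which doubles every point. Along this loop
\[
\Res=4\omega\big((1+\omega)^2-4c^2\big).
\]
As $\rho>1$, the winding number is $-1+1=0$. So the track is null-homotopic, and $h_0$ and $h_1$ induce the same map on $\pi_2$. In other words, $h_0$ sends the two factors of $S^2\times S^2$ to the same element of $\pi_2(R')$.

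Let $\kappa$ be a reflection of $S^2$ fixing $e_1$. The equivariant map $x\mapsto h_0(x,\kappa x)$ represents the difference of these two elements, so it is null-homotopic. It therefore extends over one hemisphere of $S^3$, and over the other by symmetry.
\end{proof}

\subsection{Realising four-valued maps}

The next lemma is the only place where we use $\dim E=3(a-1)$.

\begin{lemma}\label{lem:inv}
The space $M([4])$ has an $\sym_4$-invariant path component.
\end{lemma}

\begin{proof}
Let $v=2(a-1)\ge4$, so that $\dim E=3v/2\le2v-2$. Since $E$ is free, an equivariant map which is $(2v-1)$-connected induces a bijection on equivariant homotopy classes of maps from $E$.

The space $J=T*\{0,1\}$, based at $0$, is $(v-1)$-connected. By Freudenthal's theorem the map $J\to\Omega^2\Sigma^2J$ is $(2v-1)$-connected. This makes $\Pi=\pi_0M(\{0,1\})$ an abelian group. Multiplication by $2$ is bijective on $\Pi$, because it is a weak equivalence of the local space $\Omega^2\Sigma^2J$.

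Let $\chi_t$ be the indicator function of $t\in[4]$. For any three of these functions, the induced map $T*[4]\to J^3$ is a homology isomorphism in degrees less than $2v$. Hence it is $(2v-1)$-connected, and it induces a bijection $\pi_0M([4])\to\Pi^3$. We claim that
\begin{equation}\label{eq:sum}
\chi_{1*}\xi+\chi_{2*}\xi+\chi_{3*}\xi+\chi_{4*}\xi=\eta\qquad\text{for all }\xi\in\pi_0M([4]),
\end{equation}
where $\eta\in\Pi$ is the component containing the contractible space $M(\{1\})$.

To see this, adjoin a point $0$ to $[4]$. The inclusions of the subsets $\{0,t\}$ induce an equivariant map $\bigvee_{t=1}^4J\to T*(\{0\}\cup[4])$, which is a weak equivalence. On the $t$th summand $\chi_t$ induces the identity. The other three indicators map that summand into the cone $T*\{0\}$, which contracts equivariantly to the base point. So the sum of the four maps, formed in $\Omega^2\Sigma^2J$, is equivariantly homotopic on the wedge to the fold map. The fold map is induced by the indicator function of $[4]$, which is constantly $1$ on $[4]$. This proves \eqref{eq:sum}.

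Choose $\xi$ with $\chi_{t*}\xi=\eta/4$ for $t=1,2,3$. By \eqref{eq:sum} the same holds for $t=4$. Every translate of $\xi$ by $\sym_4$ thus has the same image in $\Pi^3$ as $\xi$, and so equals $\xi$.
\end{proof}

\begin{lemma}\label{lem:lift}
For every $\varepsilon>0$ there is a map $\Psi\colon O\to M(\C)$ such that $\val\Psi(z)$ lies in the $\varepsilon$-neighbourhood of $\supp z$ for all $z\in O$.
\end{lemma}

\begin{proof}
The component $\xi$ from Lemma \ref{lem:inv} is local. The lower central quotients of its fundamental group and its higher homotopy groups are $\Z[1/2]$-modules. The $2$-group $P$ has no higher cohomology with such coefficients, so obstruction theory gives a $P$-equivariant map $\psi\colon EP\to\xi$. A point $y\in\C^4$ is a map $[4]\to\C$, and we define
\[
\hat\Psi\colon\hat O=\C^4\times_PEP\longrightarrow M(\C),\qquad[y,w]\longmapsto y_*\psi(w).
\]

Take a $P$-invariant rectilinear triangulation of $\C^4$ of mesh less than $\varepsilon$ which induces a triangulation of $O$. For a subcomplex $Y\subseteq O$, let $\hat Y$ be its preimage in $\hat O$. The map $\hat Y\to Y$ is an isomorphism on $H_*(-;\Z[1/2])$, because both groups are the $P$-coinvariants of the homology of the preimage of $Y$ in $\C^4$.

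For a simplex $\sigma$ of $O$, the set $A_\sigma=\bigcup_{z\in\sigma}\supp z$ is a compact polyhedron. It lies in the $\varepsilon$-neighbourhood of $\supp z$ for every $z\in\sigma$. The space $\hat\sigma$ is connected, so $\hat\Psi$ maps it to one component $L_\sigma$ of $M(A_\sigma)$. These components are local and increase with $\sigma$.

Let $\mathrm{Cyl}(Y)$ be the mapping cylinder of $\hat Y\to Y$. The pair $(\mathrm{Cyl}(\sigma),\mathrm{Cyl}(\partial\sigma)\cup\hat\sigma)$ has no homology with coefficients in $\Z[1/2]$. By (L2) and induction on $\dim\sigma$, the map $\hat\Psi$ extends to $\mathrm{Cyl}(O)$ in such a way that $\mathrm{Cyl}(\sigma)$ is mapped to $L_\sigma$. Let $\Psi$ be the restriction of this extension to $O$.
\end{proof}

\begin{corollary}\label{cor:four}
If $a$ is an odd prime power, then $(4,2,(a,2))$ is avoidable.
\end{corollary}

\begin{proof}
Take $g$ from Lemma \ref{lem:four}. By compactness there is $\varepsilon>0$ such that $\supp g(x)$ and $\supp g(-x)$ are more than $2\varepsilon$ apart for all $x$. Take $\Psi$ from Lemma \ref{lem:lift} and apply Lemma \ref{lem:real} to $\Psi\circ g$. Then $\Gamma^1_x\cap\Gamma^1_{-x}=\emptyset$ for all $x\in S^3$.
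\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
Assume that neither (A) nor (B) holds. We use Lemma \ref{lem:mono} throughout.

If $m\ge d$, let $\phi$ be the marked point of the factor $F_1$, regarded as a point of $\R^d\subseteq\R^m$. Then $\Gamma^1=\emptyset$. So let $m\le d-1$. Since (A) fails, $n$ is not a prime power.

If some $n_i$ is not a prime power, then $(d,2,(n_i))$ is avoidable by \cite[Thm.\,2.2]{AKS}, because for $k=1$ every equivariant map is branchwise. So let all $n_i$ be prime powers. If there are $i<j$ with $n_i$ and $n_j$ coprime and $n_j\ge3$, then Corollary \ref{cor:ex}(i) applies.

Otherwise let $n_j$ be the last odd entry, which exists because $n$ is not a power of $2$. All earlier entries are powers of the same prime as $n_j$, and all later entries equal $2$. Moreover $j<k$, since $n$ is not a prime power. If $j\le k-2$, apply Corollary \ref{cor:ex}(iii). If $j=k-1$, the failure of (B) means that $m\ge3$ or $d\le4$. These two cases are covered by Corollary \ref{cor:ex}(ii) and Corollary \ref{cor:four}.
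\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} A.~Akopyan, S.~Avvakumov, R.~Karasev, \emph{Convex fair partitions into an arbitrary number of pieces}, arXiv:1804.03057.

\bibitem{AKS} S.~Avvakumov, R.~Karasev, A.~Skopenkov, \emph{Stronger counterexamples to the topological Tverberg conjecture}, Combinatorica 43 (2023); arXiv:1908.08731.

\bibitem{AKu} S.~Avvakumov, S.~Kudrya, \emph{Vanishing of all equivariant obstructions and the mapping degree}, Discrete Comput. Geom. 66 (2021); arXiv:1910.12628.

\bibitem{BS} P.~V.~M. Blagojevi\'c, N.~Sadovek, \emph{Convex equipartitions inspired by the little cubes operad}, arXiv:2305.10711.

\bibitem{BZ} P.~V.~M. Blagojevi\'c, G.~M. Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. 200 (2014), 49--77.

\bibitem{BK} A.~K. Bousfield, D.~M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

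\bibitem{CLM} F.~R. Cohen, T.~J. Lada, J.~P. May, \emph{The Homology of Iterated Loop Spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem{HMR} P.~Hilton, G.~Mislin, J.~Roitberg, \emph{Localization of Nilpotent Groups and Spaces}, North-Holland Math. Studies 15, 1975.

\bibitem{KHA} R.~Karasev, A.~Hubard, B.~Aronov, \emph{Convex equipartitions: the spicy chicken theorem}, Geom. Dedicata 170 (2014), 263--279.

\bibitem{Mo} J.~M. M\o ller, \emph{Nilpotent spaces of sections}, Trans. Amer. Math. Soc. 303 (1987), 733--741.

\bibitem{NR} R.~Nandakumar, N.~Ramana Rao, \emph{Fair partitions of polygons: an elementary introduction}, Proc. Indian Acad. Sci. Math. Sci. 122 (2012), 459--467.

\bibitem{Se} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

\bibitem{SE} N.~E. Steenrod, D.~B.~A. Epstein, \emph{Cohomology Operations}, Ann. of Math. Studies 50, Princeton University Press, 1962.

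\end{thebibliography}

\end{document}
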